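\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\M}[1][n]{\mathrm{M}_{#1}}
\newcommand{\alg}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}

\title[Irredundant Generating Sets: A Short Proof]{A Short Proof of the $2n-1$ Bound
for Irredundant Generating Sets of Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correcting a result of Laffey, Blumenthal and First proved that for $n>1$,
the maximum size of an irredundant generating set for the algebra of
$n\times n$ matrices over a field is $2n-1$.
We give a short proof of this theorem.
It counts dimensions of sums of invariant subspaces, and relies only on
Burnside's theorem and the simplicity of matrix algebras.
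\end{abstract}

\maketitle

\section{Introduction}

Consider the algebra $\M(F)$ of $n\times n$ matrices over an arbitrary field $F$.
A set $S$ generating $\M(F)$ as a unital $F$-algebra is \emph{irredundant}
if it ceases to generate when any one of its members is removed.
The purpose of this note is to give a short proof of the following result.

\begin{thm}[{Blumenthal--First \cite[Thm.~1.1]{BF}}]\label{TH:main}
For every field $F$ and every $n>1$, the maximum size of an irredundant
generating set for $\M(F)$ is $2n-1$.
\end{thm}

The problem goes back to Laffey \cite{Laffey}, who stated the bound $2n-2$ for $n>2$.
Blumenthal and First found a gap in his argument and exhibited irredundant
generating sets of size $2n-1$.
Their proof of the upper bound uses two theorems of Laffey which are
unaffected by the gap. One produces a non-triangularizable proper subset of $S$
\cite[Thm.~4.1]{Laffey}, and the other transfers generation in the presence of a
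semisimple subalgebra to a smaller matrix algebra \cite[Thm.~5.1]{Laffey}.
These are combined with Wedderburn's Principal Theorem and with a procedure for
enlarging a corner of $\M(F)$ one row or column at a time.
The proof given here needs none of these four ingredients.

\medskip

In outline, it runs as follows. We may take $F$ to be algebraically closed.
For each $a\in S$, choose a \emph{minimal} nonzero subspace $V_a$ invariant
under $S-\{a\}$, and let $W$ be one of the $V_a$ having the \emph{largest} dimension, $d$.
By induction, some $T\subseteq S$ with $|T|\leq 2d-1$ generates $\End(W)$.
The maximality of $d$ splits the subspaces $V_a$ with $a\notin T$ into two families
whose sums meet in $0$. Counting dimensions then gives $|S-T|\leq n-d+1$,
and so $|S|\leq n+d$. The count fails only when the algebra generated by $T$ acts
faithfully on $W$, and this is repaired by adding one element to $T$.

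Several ideas in the proof have appeared before.
Subspaces $V_a$, without the minimality condition, are used in \cite[Prop.~4.1]{BF}
on the way to classifying the extremal sets for $n\leq 3$, a topic we do not treat.
They occur earlier in work of Polyanskii \cite[Thm.~3]{Pol}, whose Helly-type theorem
for invariant subspaces yields the bound $2n-1$ when $S$ contains a matrix
with $n$ distinct eigenvalues.
Our Lemma~\ref{LM:sums} is a quantitative form of his observation that a sum of
$V_a$'s from which any one summand can be dropped is invariant under all of $S$.
Applying the induction hypothesis to a simple quotient of a subalgebra is also a step
of the proof in \cite[\S3]{BF}, and our extremal example is a variant of the one
given there. The new ingredients are the choice of $W$ and Lemma~\ref{LM:key}.

Section~\ref{sec:prelim} fixes notation and recalls two standard facts,
and Section~\ref{sec:proof} contains the proof of Theorem~\ref{TH:main}.

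\section{Notation and Preliminaries}
\label{sec:prelim}

We write $\M$ for $\M(F)=\End(F^n)$. The identity matrix is $I$,
the matrix units are $e_{i,j}$, and the standard basis of $F^n$ is $e_1,\dots,e_n$.
Ideals are two-sided, and $\alg{S}$ denotes the \emph{unital} subalgebra generated
by $S$. An irredundant generating set is linearly independent, and hence finite.

A subspace of a vector space $V$ is \emph{nontrivial} if it differs from $0$ and $V$.
Recall that $\M$ is a simple algebra, and that no nontrivial subspace of $F^n$ is
invariant under a generating set for $\M$. The last statement has a classical converse.

\begin{thm}[{Burnside; see \cite[(7.3)]{Lam}}]\label{TH:Burnside}
Let $V\neq 0$ be a finite-dimensional vector space over an algebraically closed field.
A subset of $\End(V)$ with no nontrivial invariant subspace generates $\End(V)$.
\end{thm}

\begin{prp}[{cf.\ \cite[Lem.~1.2]{Laffey}}]\label{PR:ext}
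Let $F'$ be an extension field of $F$. A subset of $\M(F)$ generates $\M(F)$
over $F$ if and only if it generates $\M(F')$ over $F'$.
\end{prp}

\begin{proof}
A set generates precisely when the words in its elements span a space of dimension $n^2$,
and the rank of a family of vectors is unchanged by extending the field.
\end{proof}

\section{The Two Bounds; Proof of Theorem~\ref{TH:main}}
\label{sec:proof}

Theorem~\ref{TH:main} consists of a lower bound, Proposition~\ref{PR:example},
and an upper bound, Theorem~\ref{TH:upper}. We begin with the former.

\begin{prp}[{cf.\ \cite[Prop.~3.1]{BF}}]\label{PR:example}
For $n>1$, the $2n-1$ matrices
\[
b=e_{1,1},\qquad a_i=e_{1,1}-e_{1,i},\qquad a'_i=e_{i,i}-e_{i,1}
\qquad (2\leq i\leq n)
\]
form an irredundant generating set for $\M$.
\end{prp}

\begin{proof}
The algebra they generate contains $e_{1,1}$, $e_{1,i}=b-a_i$ and $e_{i,1}=-a'_ib$,
hence every $e_{i,j}=e_{i,1}e_{1,j}$.
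Omitting any one of them leaves a nontrivial invariant subspace:
the line $F(e_1+\dots+e_n)$ if $b$ is omitted, the line $Fe_i$ if $a_i$ is omitted,
and the hyperplane spanned by $\{e_j : j\neq i\}$ if $a'_i$ is omitted.
\end{proof}

\begin{thm}\label{TH:upper}
If $n\geq 1$ and $S$ is an irredundant generating set for $\M$, then $|S|\leq 2n-1$.
\end{thm}

The proof rests on two lemmas, both concerning the following setting.

\begin{construction}\label{CN:setup}
Suppose that $F$ is algebraically closed, $n>1$, and $S$ is an irredundant generating
set for $\M$. For each $a\in S$, Theorem~\ref{TH:Burnside} provides a nontrivial
subspace of $F^n$ invariant under $S-\{a\}$. Fix a minimal such subspace $V_a$.
By the same theorem, the restrictions to $V_a$ of the members of $S-\{a\}$
generate $\End(V_a)$. For $J\subseteq S$, put $V_J=\sum_{a\in J}V_a$.

Choose $s\in S$ with $\dim V_s$ as large as possible, and put $W=V_s$ and $d=\dim W$,
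so that $1\leq d<n$. For $T\subseteq S-\{s\}$, restriction to $W$ is an algebra
homomorphism
\[
\rho_T:\alg{T}\to\End(W).
\]
\end{construction}

\begin{lem}\label{LM:sums}
If $\emptyset\neq J\subseteq S$ and $V_J\neq F^n$, then
$\dim V_J\geq |J|-1+\min_{a\in J}\dim V_a$.
\end{lem}

\begin{proof}
We use induction on $|J|$, the case $|J|=1$ being clear. Let $|J|>1$.
Since $V_J$ is nontrivial, it is not invariant under some $c\in S$.
On the other hand, $V_{J-\{c\}}$ is $c$-invariant, because each of its summands is.
Thus $c\in J$ and $\dim V_J\geq \dim V_{J-\{c\}}+1$.
Now apply the induction hypothesis to $J-\{c\}$.
\end{proof}

\begin{lem}\label{LM:key}
Let $T\subseteq S-\{s\}$. If $\rho_T$ is surjective but not injective, then
\[
|S-T|\leq n-d+1.
\]
\end{lem}

\begin{proof}
Put $A=\alg{T}$ and $P=\ker\rho_T$. Then $P\neq 0$ and $A/P\cong\M[d]$.
For $a\in S-T$, the subspace $V_a$ is $A$-invariant; let $P_a$ be the kernel of
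the restriction map $A\to\End(V_a)$. Split $S-T$ into
\[
J=\{a\in S-T : P_a\subseteq P\}
\qquad\text{and}\qquad
K=\{a\in S-T : P_a\nsubseteq P\},
\]
and note that $s\in J$.

If $a\in J$, then the maximality of $d$ gives
\[
d^2=\dim A/P\leq \dim A/P_a\leq(\dim V_a)^2\leq d^2,
\]
so $P_a=P$ and $\dim V_a=d$. Hence $PV_J=0$. As $P\neq 0$, this forces $V_J\neq F^n$,
and Lemma~\ref{LM:sums} yields $\dim V_J\geq |J|-1+d$.

If $a\in K$, then $P_a+P=A$ because $A/P$ is simple, so there is $x_a\in P_a\cap(I+P)$.
Let $x$ be the product of the $x_a$ in any order ($x=I$ if $K=\emptyset$).
Then $x$ lies in $I+P$ and in every $P_a$ with $a\in K$,
so it acts as the identity on $V_J$ and as zero on $V_K$. Thus $V_J\cap V_K=0$.
In particular $V_K\neq F^n$, and so $\dim V_K\geq|K|$ by Lemma~\ref{LM:sums}
(trivially so if $K=\emptyset$). Altogether,
\[
n\geq\dim V_J+\dim V_K\geq |J|+|K|+d-1=|S-T|+d-1.\qedhere
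\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:upper}]
Proposition~\ref{PR:ext}, applied to $S$ and its subsets, lets us assume that $F$ is
algebraically closed. We use induction on $n$. If $n=1$, then $S=\emptyset$.
Let $n>1$, and adopt the notation of Construction~\ref{CN:setup}.

Choose a minimal $T\subseteq S-\{s\}$ for which $\rho_T$ is surjective.
Its members have distinct restrictions to $W$, and these form an irredundant
generating set for $\End(W)\cong\M[d]$. Since $d<n$, the induction hypothesis gives
$|T|\leq 2d-1$. If $\rho_T$ is not injective, then by Lemma~\ref{LM:key},
\[
|S|\leq(2d-1)+(n-d+1)=n+d\leq 2n-1.
\]

Suppose that $\rho_T$ is injective. Then $\alg{T}\cong\M[d]$ is simple,
so it acts faithfully on the nonzero space $F^n/W$, whence $2d\leq n$.
If $S=T\cup\{s\}$, then $|S|\leq 2d\leq n$ and we are done.
Otherwise, pick $c\in S-(T\cup\{s\})$ and put $T'=T\cup\{c\}$.
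Since $S$ is irredundant, $c\notin\alg{T}$, so $\dim\alg{T'}>d^2$.
Hence $\rho_{T'}$ is surjective but not injective, and Lemma~\ref{LM:key} applies to $T'$.
Finally, $|T|\leq 3d-3$, because $T=\emptyset$ when $d=1$ and $2d-1\leq 3d-3$ when $d>1$.
Therefore
\[
|S|=|T'|+|S-T'|\leq(3d-2)+(n-d+1)=n+2d-1\leq 2n-1.\qedhere
\]
\end{proof}

\end{document}
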